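\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lo}{\langle}
\newcommand{\ro}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Bounded Solutions of the Power Utility BSDE:\\ A Short Proof of the Sharp Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frei, Mocha and Westray showed that the quadratic BSDE of power utility maximization has a unique bounded solution, in a general filtration, once the critical exponent of the market price of risk exceeds an explicit constant, and that this constant is sharp. We give a short proof of their theorem. It uses the Kramkov--Schachermayer existence theorem and standard stochastic calculus, but no results on BSDEs or on BMO martingales. Uniqueness follows from H\"older's inequality, and sharpness from a piecewise constant market price of risk which is switched off after a geometric number of steps. The proof also shows that the solution is bounded whenever the critical exponent equals the constant.
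\end{abstract}

\section{Introduction}
This note concerns the quadratic BSDE which describes the value process of an investor with utility $x^p/p$, $p\in(0,1)$, in a market with continuous prices. The investment problem goes back to Merton \cite{Me69}, and its solvability is settled by the convex duality of Kramkov and Schachermayer \cite{KS99}. The description by a BSDE was developed by Hu, Imkeller and M\"uller \cite{HIM05} and Morlais \cite{Mo09} for a bounded mean-variance tradeoff, and by Nutz \cite{Nu10,Nu12} for general semimartingale models.

Frei, Mocha and Westray \cite{FMW} asked when the BSDE has a bounded solution if the market price of risk is only of BMO type. Their main result, \cite{FMW} Theorem 6.5, answers this in terms of the critical exponent $b$ of the market price of risk and an explicit constant $k_q$. If $b>k_q$ there is a unique bounded solution, no smaller constant has this property, and boundedness can also occur when $b=k_q$. Their proof of sufficiency combines H\"older's inequality with the results of \cite{Nu10} on the opportunity process and with a verification theorem from \cite{Nu12}. The latter needs a finite value for some power larger than $p$, which comes from the Gehring-type self-improvement of Muckenhoupt's condition in Kazamaki \cite{Ka94}. Their examples use the exit time of a time-changed Brownian motion with random drift, a change of measure, the cosine formula for exponential moments of exit times, and two separate choices of a pair of parameters.

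We simplify the argument in three places. Firstly, we write the BSDE as a product identity between a wealth process and a deflator. H\"older's inequality at the given power $p$ then yields both the a priori bound and uniqueness, so that neither self-improvement nor a verification theorem has to be quoted. Secondly, we replace the exit time by a sequence of independent Gaussian trials. The mean-variance tradeoff becomes a multiple of a truncated geometric random variable, whose critical exponent can be read off. Thirdly, one explicit supermartingale extends the sufficient condition to $b\geq k_q$, a case not covered in \cite{FMW}. The boundary example then needs no calculation of its own.

Several ideas are taken from earlier work. The H\"older splitting which produces $k_q$ is that of \cite{FMW}, and it is the classical route to Muckenhoupt's condition in \cite{Ka94}. Creating unboundedness through a random horizon revealed at time $T/2$ is the idea of \cite{FMW} Section 5.3. The form of the dual optimizer is known from Larsen and \v{Z}itkovi\'c \cite{LZ07}, see also Kramkov and Weston \cite{KW16}. The bounds in Proposition \ref{link}(ii) are in \cite{Nu10} Section 4, and verification through a class (D) property appears in \cite{Nu12}. Lemma \ref{gain} can also be deduced from the John--Nirenberg inequality and the invariance of BMO under a change of measure in \cite{Ka94}, so we claim no novelty for its statement; Chikvinidze and Mania \cite{CM14} prove such facts by It\^o calculus in a related way. We prove all of these statements below in the form in which we use them.

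Section \ref{sec2} links the BSDE to the optimizers. Section \ref{sec3} contains the moment estimate and Section \ref{sec4} the example. In Section \ref{sec5} we state the theorem and assemble its proof.

\section{The BSDE and the Primal and Dual Optimizers}\label{sec2}
We use the setting of \cite{FMW} Section 6. The horizon $T$ is finite, the filtration $(\mc F_t)_{0\le t\le T}$ satisfies the usual conditions and $\mc F_0$ is trivial. The filtration need not be continuous. Stopping times take values in $[0,T]$, and $Y_{\sigma,\tau}:=Y_\tau/Y_\sigma$ for a positive process $Y$. We fix $p\in(0,1)$ and set $q:=p/(p-1)<0$, so that $(1-p)(1-q)=1$.

Let $M$ be a $d$-dimensional continuous local martingale with $M_0=0$. A predictable process $\nu$ is $M$-integrable if $\int_0^T\nu_t^\top d\lo M\ro_t\,\nu_t<\infty$ a.s. The market price of risk $\lambda$ is such a process, and the stock prices follow $dS_t=\mathrm{Diag}(S_t)(dM_t+d\lo M\ro_t\lambda_t)$. We write
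\[
L:=\lambda\cdot M,\qquad A:=\lo L\ro,\qquad Y^\lambda:=\mc E(-L).
\]
Investing the proportions $\nu$, an arbitrary $M$-integrable process, turns the capital $x>0$ into the wealth $xX^\nu$, where $X^\nu:=\mc E(\nu\cdot M+\lo\nu\cdot M,L\ro)$. The \emph{primal problem} is $u(x):=\sup_\nu\E[U(xX^\nu_T)]$ with $U(x)=x^p/p$. The \emph{dual problem} is to minimize $\E[-Y_T^q/q]$ over all $Y\ge0$ such that $Y_0=y$ and every $X^\nu Y$ is a supermartingale. Apart from standard stochastic calculus, the following is the only result we quote.

\begin{thm}[\cite{KS99} Theorem 2.2]\label{KS}
Suppose that $S$ has an equivalent local martingale measure and that $u(1)<\infty$. For $x>0$ and $y:=u'(x)$, the primal and dual problems have unique solutions $\hat X=xX^{\hat\nu}$ and $\hat Y$. Moreover, $\hat Y_T=\hat X_T^{p-1}$ and $\hat X\hat Y$ is a martingale.
\end{thm}

In \cite{KS99} wealth is only required to be nonnegative. This makes no difference here. A nonnegative wealth process $X$ is the limit of the positive ones $(1-\eps)X+\eps X_0$, and $\hat Y_T<\infty$ forces $\hat X_T>0$, hence $\hat X>0$. By homogeneity we take $x=1$ from now on.

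Let $\mc N$ be the set of local martingales $N$ with $N_0=0$, $\Delta N>-1$ and $[N,M^i]\equiv0$ for all $i$. The BSDE in question is
\begin{multline}\label{BSDE}
d\Psi_t=Z_t^\top dM_t+dN_t-\tfrac12\,d\lo N^c\ro_t+\log(1+\Delta N_t)-\Delta N_t\\
+\tfrac q2\,(Z_t+\lambda_t)^\top d\lo M\ro_t(Z_t+\lambda_t)-\tfrac12\,Z_t^\top d\lo M\ro_tZ_t,\qquad\Psi_T=0.
\end{multline}
A \emph{solution} is a triple $(\Psi,Z,N)$ satisfying \eqref{BSDE}, with $\Psi$ adapted and c\`adl\`ag, $Z$ being $M$-integrable and $N\in\mc N$. Two solutions are identified if their processes $\Psi$, $Z\cdot M$ and $N$ are indistinguishable.

The terms of \eqref{BSDE} containing $N$ add up to $d\log\mc E(N)$. If we substitute $Z=(1-p)\nu-\lambda$ and use $(1-q)(1-p)^2=1-p$, the remaining terms add up to the differential of
\[
(1-p)\Bigl(\nu\cdot M+\lo\nu\cdot M,L\ro-\tfrac12\lo\nu\cdot M\ro\Bigr)-L-\tfrac12A=(1-p)\log X^\nu+\log Y^\lambda.
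\]
Hence \eqref{BSDE} is equivalent to
\begin{equation}\label{product}
e^{\Psi}=e^{\Psi_0}\,Y^\lambda\,\mc E(N)\,(X^\nu)^{1-p},\qquad\Psi_T=0.
\end{equation}
We also note that for every $\nu$ and every $N\in\mc N$, by Yor's formula,
\begin{equation}\label{yor}
X^\nu\,Y^\lambda\,\mc E(N)=\mc E\bigl((\nu-\lambda)\cdot M+N\bigr).
\end{equation}
This is a positive local martingale and thus a supermartingale.

\begin{prop}\label{link}
Suppose that $Y^\lambda$ is a martingale and $\E[(Y^\lambda_T)^q]<\infty$. Then:
\begin{enumerate}
\item The optimizers exist, and $\hat Y=y\,Y^\lambda\mc E(\hat N)=y\,\mc E(-L+\hat N)$ for some $\hat N\in\mc N$. With
\[
\hat\Psi:=\log\bigl(\hat Y/U'(\hat X)\bigr)\quad\text{and}\quad\hat Z:=(1-p)\hat\nu-\lambda,
\]
the triple $(\hat\Psi,\hat Z,\hat N)$ solves \eqref{BSDE}.
\item For every $t$ we have $1\le e^{(1-q)\hat\Psi_t}\le\E[(Y^\lambda_{t,T})^q\,|\,\mc F_t]$. The second inequality is an equality if $\hat N\equiv0$.
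\item Every solution of \eqref{BSDE} with $\Psi$ bounded from above coincides with $(\hat\Psi,\hat Z,\hat N)$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply H\"older's inequality to the factorization
\begin{equation}\label{split1}
(X^\nu)^p=(X^\nu Y^\lambda)^p\,\bigl((Y^\lambda)^q\bigr)^{1-p}.
\end{equation}
Since $X^\nu Y^\lambda$ is a supermartingale and $(Y^\lambda)^q$ is a submartingale, this gives
\begin{equation}\label{ui}
\E\bigl[(X^\nu_\tau)^p\,\one_B\bigr]\le\E\bigl[(Y^\lambda_T)^q\,\one_B\bigr]^{1-p}\qquad\text{for all stopping times $\tau$ and all }B\in\mc F_\tau.
\end{equation}

(i) By \eqref{yor}, $Y^\lambda$ defines an equivalent local martingale measure, and $u(1)<\infty$ by \eqref{ui}. So Theorem \ref{KS} applies. The martingale $\hat X\hat Y$ has a strictly positive terminal value, hence equals $y\,\mc E(K)$ for a local martingale $K$ with $K_0=0$ and $\Delta K>-1$. The Kunita--Watanabe decomposition of $K^c$ with respect to $M$ allows us to write
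\[
K=(\hat\nu-\lambda+h)\cdot M+\hat N
\]
with an $M$-integrable $h$ and $\hat N\in\mc N$. We now test $\hat Y$ against the strategy $\hat\nu+h$. Since $X^{\hat\nu+h}/\hat X=\mc E(h\cdot M)\exp\lo h\cdot M,(\lambda-\hat\nu)\cdot M\ro$, Yor's formula yields
\[
X^{\hat\nu+h}\,\hat Y=y\,\mc E(K+h\cdot M)\,e^{\lo h\cdot M\ro}.
\]
The left side is a supermartingale, whereas the drift of the right side is nondecreasing and vanishes only if $\lo h\cdot M\ro\equiv0$. Thus $h\cdot M\equiv0$, and comparison with \eqref{yor} gives $\hat Y=yY^\lambda\mc E(\hat N)$. As $e^{\hat\Psi}=\hat Y\hat X^{1-p}$ and $\hat Y_T=\hat X_T^{p-1}$, the triple satisfies \eqref{product}.

(ii) The martingale $\hat X\hat Y$ equals both $e^{\hat\Psi}\hat X^p$ and $e^{(1-q)\hat\Psi}\hat Y^q$. Since $\hat\Psi_T=0$,
\[
e^{\hat\Psi_t}=\E\bigl[\hat X_{t,T}^p\,\big|\,\mc F_t\bigr]\qquad\text{and}\qquad e^{(1-q)\hat\Psi_t}=\E\bigl[\hat Y_{t,T}^q\,\big|\,\mc F_t\bigr].
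\]
The upper bound follows from the first formula, \eqref{split1} and the conditional H\"older inequality. The second formula gives the case of equality. It also gives the lower bound, by Jensen's inequality and the supermartingale property of $\hat Y$.

(iii) Given such a solution, let $\nu:=(Z+\lambda)/(1-p)$, $X:=X^\nu$ and $Y:=e^{\Psi_0}Y^\lambda\mc E(N)$. By \eqref{product} we have $Y_T=X_T^{p-1}$ and $XY=e^\Psi X^p\le CX^p$ for a constant $C$. Take $B=\{X_\tau Y_\tau>n\}$ in \eqref{ui}. As $\P(B)\le Y_0/n$ for every $\tau$, the local martingale $XY$ is of class (D) and hence a martingale. Since $\hat X\hat Y$ is a martingale too, while $X\hat Y$ and $\hat XY$ are supermartingales,
\[
\E\bigl[(X_T-\hat X_T)(X_T^{p-1}-\hat X_T^{p-1})\bigr]=Y_0+\hat Y_0-\E[X_T\hat Y_T]-\E[\hat X_TY_T]\ge0.
\]
The integrand on the left is strictly negative on $\{X_T\ne\hat X_T\}$. So $X_T=\hat X_T$ a.s., and the martingales $XY$ and $\hat X\hat Y$ coincide. By \eqref{yor} this means that $\Psi_0=\hat\Psi_0$ and $\nu\cdot M+N=\hat\nu\cdot M+\hat N$. Orthogonality gives $\nu\cdot M=\hat\nu\cdot M$ and $N=\hat N$, and then $\Psi=\hat\Psi$ by \eqref{product}.
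\end{proof}

\section{A Reverse H\"older Inequality up to the Critical Exponent}\label{sec3}
In view of Proposition \ref{link}, it remains to decide when $\E[(Y^\lambda_{t,T})^q\,|\,\mc F_t]$ is bounded. Recall that $L$ is a \emph{BMO martingale} if there is a constant $c$ with $\E[A_T-A_\tau\,|\,\mc F_\tau]\le c$ for all stopping times $\tau$. The \emph{critical exponent} of $L$ is
\[
b(L):=\sup\Bigl\{k\ge0\ \Big|\ \sup_\tau\bigl\|\E\bigl[e^{k(A_T-A_\tau)}\,\big|\,\mc F_\tau\bigr]\bigr\|_{L^\infty}<\infty\Bigr\}.
\]
If $b(L)>0$ then $L$ is a BMO martingale, because $kx\le e^{kx}$.

The threshold of \cite{FMW} is
\begin{equation}\label{kq}
k_q:=\tfrac12m^2,\qquad\text{where }m:=|q|+\sqrt{q^2-q}\text{ is the positive root of }\tfrac12x^2=|q|\bigl(x+\tfrac12\bigr).
\end{equation}
With $\theta:=|q|/m\in(0,1)$, the equation for $m$ says that
\begin{equation}\label{split2}
(Y^\lambda)^q=e^{|q|(L+A/2)}=\mc E(mL)^\theta\,\bigl(e^{k_qA}\bigr)^{1-\theta}.
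\end{equation}
For $b(L)>k_q$ one can apply H\"older's inequality to \eqref{split2} at once. To include $b(L)=k_q$, we show that the first factor can absorb a small part of the second.

\begin{lem}\label{gain}
Let $L$ be a BMO martingale, $a\in\mathbb R$ and $D:=\mc E(aL)$. There is an $\eps>0$ such that
\begin{equation}\label{gaineq}
\E\bigl[D_{\sigma,\tau}\,e^{\eps(A_\tau-A_\sigma)}\,\big|\,\mc F_\sigma\bigr]\le2\qquad\text{for all stopping times }\sigma\le\tau.
\end{equation}
In particular, $D$ is a martingale.
\end{lem}

\begin{proof}
Let $c$ be the BMO constant, $\eps:=\frac12e^{-(1+a^2/2)c}$ and $V_t:=\E[D_Te^{-A_T}\,|\,\mc F_t]$. Then
\[
2\eps D\le e^AV\le D.
\]
Indeed, $e^{A_t}V_t/D_t$ is the conditional expectation of $\exp\bigl(a(L_T-L_t)-(1+a^2/2)(A_T-A_t)\bigr)$, so the lower bound is Jensen's inequality. The upper bound holds because $D$ is a supermartingale and $A$ is nondecreasing. Consequently the process $H:=e^{\eps A}(2D-e^AV)$ lies between $e^{\eps A}D$ and $2e^{\eps A}D$. Since $D$ and $V$ are local martingales, its drift is
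\[
e^{\eps A}\bigl(2\eps D-(1+\eps)e^AV\bigr)\,dA\le0.
\]
Thus $H$ is a positive supermartingale, and optional sampling gives \eqref{gaineq}.

For $\tau_n:=\inf\{t\,|\,A_t\ge n\}\wedge T$, Novikov's criterion and \eqref{gaineq} yield
\[
1=\E[D_{\tau_n}]\le\E[D_T]+\E[D_{\tau_n}\one_{\{\tau_n<T\}}]\le\E[D_T]+2e^{-\eps n}.
\]
Hence $\E[D_T]=1$ and $D$ is a martingale.
\end{proof}

\begin{prop}\label{RH}
If $b(L)\ge k_q$, there is a constant $C$ with $\E[(Y^\lambda_{t,T})^q\,|\,\mc F_t]\le C$ for all $t$.
\end{prop}

\begin{proof}
Take $\eps$ from Lemma \ref{gain} with $a=m$, and set $k:=k_q-\eps\theta/(1-\theta)$. By \eqref{split2} we have $(Y^\lambda)^q=(\mc E(mL)e^{\eps A})^\theta(e^{kA})^{1-\theta}$, so H\"older's inequality gives
\[
\E\bigl[(Y^\lambda_{t,T})^q\,\big|\,\mc F_t\bigr]\le2^\theta\,\E\bigl[e^{k(A_T-A_t)}\,\big|\,\mc F_t\bigr]^{1-\theta}.
\]
The right side is uniformly bounded because $k<b(L)$.
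\end{proof}

\section{An Example with Prescribed Critical Exponent}\label{sec4}
In this section $M=W$ is a one-dimensional Brownian motion in its augmented natural filtration. We split $[0,T)$ into infinitely many periods and keep $\lambda$ switched on for as long as the normalized increment of $W$ in each period exceeds a fixed level. A random cap on the number of periods keeps the value of the problem finite.

\begin{prop}\label{example}
For every $\kappa>0$ there is a $\lambda$ with the following properties.
\begin{enumerate}
\item The variable $A_T$ has all exponential moments and $\E[(Y^\lambda_T)^q]<\infty$.
\item We have $b(\lambda\cdot W)=\kappa$.
\item If $\kappa<k_q$, then $\E[(Y^\lambda_{T/2,T})^q\,|\,\mc F_{T/2}]$ is not essentially bounded.
\end{enumerate}
\end{prop}

\begin{proof}
For $n\ge0$ let $t_n:=T(1-2^{-n})$ and $G_n:=(W_{t_{n+1}}-W_{t_n})/\sqrt{t_{n+1}-t_n}$. The $G_n$ are independent standard normal variables. Fix $s>0$, which is arbitrary except in (iii), and define the level $z$ by
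\[
\P(G_0>z)=e^{-\kappa s^2}.
\]
The cap $R:=1+\lfloor|G_0|\rfloor$ is $\mc F_{T/2}$-measurable and unbounded, and it has all exponential moments. We set
\[
J:=R\wedge\inf\{n\ge1\,|\,G_n\le z\},\qquad\lambda:=\sum_{n=1}^J\frac{s}{\sqrt{t_{n+1}-t_n}}\,\one_{(t_n,t_{n+1}]}.
\]
The process $\lambda$ is predictable because $\{J\ge n\}\in\mc F_{t_n}$. It vanishes on $[0,T/2]$, and
\[
L_T=s(G_1+\dots+G_J),\qquad A_T=s^2J.
\]
Both lower bounds below come from the event $B:=\{G_1>z,\dots,G_R>z\}$, for which
\begin{equation}\label{event}
\P(B\,|\,\mc F_{T/2})=e^{-\kappa s^2R},\qquad\text{and}\qquad A_T=s^2R,\quad L_T\ge szR\quad\text{on }B.
\end{equation}

(i) We have $A_T\le s^2R$, and $\E[(Y^\lambda_T)^q]\le\E[e^{k_qA_T}]^{1-\theta}$ by \eqref{split2} and H\"older's inequality.

(ii) The waiting time $J_n:=\inf\{j\ge1\,|\,G_{n+j}\le z\}$ is independent of $\mc F_{t_{n+1}}$ and geometric, with $\P(J_n>j)=e^{-\kappa s^2j}$. Let $\tau$ be a stopping time. On $\{t_n\le\tau<t_{n+1}\}$ we have $A_T-A_\tau\le s^2(1+J_n)$, and the part of any $\mc F_\tau$-event inside this set belongs to $\mc F_{t_{n+1}}$. On $\{\tau=T\}$ we have $A_T-A_\tau=0$. Therefore
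\[
\E\bigl[e^{k(A_T-A_\tau)}\,\big|\,\mc F_\tau\bigr]\le\E\bigl[e^{ks^2(1+J_0)}\bigr]<\infty\qquad\text{for }0\le k<\kappa.
\]
On the other hand, \eqref{event} gives $\E[e^{k(A_T-A_{T/2})}\,|\,\mc F_{T/2}]\ge e^{(k-\kappa)s^2R}$, which is unbounded for $k>\kappa$.

(iii) Again by \eqref{event},
\[
\E\bigl[(Y^\lambda_{T/2,T})^q\,\big|\,\mc F_{T/2}\bigr]\ge\E\bigl[e^{|q|(L_T+A_T/2)}\,\one_B\,\big|\,\mc F_{T/2}\bigr]\ge e^{\eta s^2R},\qquad\eta:=|q|\Bigl(\frac zs+\frac12\Bigr)-\kappa.
\]
It suffices to choose $s$ such that $\eta>0$. Since $-\log\P(G_0>z)\sim z^2/2$ as $z\to\infty$, we have $z/s\to x:=\sqrt{2\kappa}$ as $s\to\infty$. Thus $\eta\to|q|(x+\frac12)-\frac12x^2$. By \eqref{kq} this limit is positive when $0<x<m$, that is, when $\kappa<k_q$.
\end{proof}

\section{The Sharp Criterion for Boundedness}\label{sec5}
We can now prove \cite{FMW} Theorem 6.5. The version below is slightly stronger, since item (i) is stated there under the condition $b(\lambda\cdot M)>k_q$. As in \cite{FMW}, items (ii) and (iii) refer to a one-dimensional Brownian motion $M=W$ in its augmented natural filtration.

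\begin{thm}\label{main}
Let $p\in(0,1)$ and $k_q=\frac12\bigl(q-\sqrt{q^2-q}\bigr)^2$.
\begin{enumerate}
\item In a general filtration, if $b(\lambda\cdot M)\ge k_q$, then the primal and dual optimizers exist and $(\hat\Psi,\hat Z,\hat N)$ is the unique solution of \eqref{BSDE} with bounded first component.
\item For every $k<k_q$ there is a BMO martingale $\lambda\cdot W$ with $b(\lambda\cdot W)>k$ such that the optimizers exist and $(\hat\Psi,\hat Z,\hat N\equiv0)$ solves \eqref{BSDE} with $\hat\Psi$ unbounded.
\item There is a BMO martingale $\lambda\cdot W$ with $b(\lambda\cdot W)=k_q$ such that the optimizers exist and $(\hat\Psi,\hat Z,\hat N\equiv0)$ is the unique solution of \eqref{BSDE} with bounded first component.
\end{enumerate}
\end{thm}

\begin{proof}
In each case below $b(L)>0$. So $L$ is a BMO martingale, and $Y^\lambda$ is a martingale by Lemma \ref{gain}. In the Brownian filtration $\mc N=\{0\}$ by martingale representation.

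(i) Proposition \ref{RH} at $t=0$ shows that Proposition \ref{link} applies, which gives the optimizers and the solution $(\hat\Psi,\hat Z,\hat N)$. By Propositions \ref{link}(ii) and \ref{RH} and right-continuity, $0\le(1-q)\hat\Psi\le\log C$. Uniqueness is Proposition \ref{link}(iii).

(ii) Take $\lambda$ from Proposition \ref{example} with $\max(k,0)<\kappa<k_q$. Then Proposition \ref{link} applies, and $e^{(1-q)\hat\Psi_{T/2}}=\E[(Y^\lambda_{T/2,T})^q\,|\,\mc F_{T/2}]$ is unbounded.

(iii) Take $\lambda$ from Proposition \ref{example} with $\kappa=k_q$ and apply item (i).
\end{proof}

\begin{rmk}
In item (ii) the BSDE has no bounded solution at all, by Proposition \ref{link}(iii), although the mean-variance tradeoff has all exponential moments. The same example therefore exhibits the phenomenon of \cite{FMW} Theorem 5.2. Moreover, since the critical exponent can be prescribed, the theorem classifies every value $\kappa>0$: the condition $b(\lambda\cdot M)=\kappa$ guarantees a bounded solution in every model if and only if $\kappa\ge k_q$.
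\end{rmk}

\end{document}
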